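\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
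\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Noetherian Koszul Regular Algebras of Excess Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field we construct a prime noetherian Koszul algebra which is generalized Artin-Schelter regular of global dimension $4$ and has Gelfand-Kirillov dimension $6$. Thus a noetherian locally finite graded twisted Calabi-Yau algebra need not be Cohen-Macaulay, and over a finite field it need not satisfy a polynomial identity. The construction uses a family of Sklyanin algebras over the projective line with no degenerate member. It also yields a connected noetherian Koszul AS Gorenstein domain with Hilbert series $(1+q^3)/(1-q)^6$. This domain has finite Cohen-Macaulay type and the Betti numbers of its residue field are bounded, but it is not a hypersurface: the Betti numbers have eventual period three.
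\end{abstract}

\maketitle

\section{Introduction}

Artin-Schelter (AS) regular algebras \cite{AS} are the noncommutative counterparts of polynomial rings. A basic question about them is whether their two dimensions, the global dimension and the Gelfand-Kirillov (GK) dimension, agree. For connected noetherian algebras generated in degree one this is known up to global dimension four \cite{AS, ATV2, LPWZ}. It is known in every dimension for noetherian algebras satisfying a polynomial identity (PI algebras) \cite{SZ}.

Regularity has been extended to locally finite $\mathbb N$-graded algebras \cite{MV, MM, RR1}. Reyes and Rogalski proved that such an algebra $A$, with graded radical $J$, is twisted Calabi-Yau if and only if it is generalized AS regular and $A/J$ is separable \cite[Theorem 5.15]{RR1}. Li and Wu, extending a theorem of Mart\'inez-Villa \cite{MV}, showed that a basic generalized Koszul algebra of finite global dimension is generalized AS regular exactly when its Yoneda algebra $E(A)=\gExt_A^\bullet(A/J,A/J)$ is self-injective \cite[Theorem 1.5]{LW}.

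These theorems say how to recognize regularity. They leave open whether noetherian regular algebras grow like polynomial rings. For a Koszul algebra the question is whether the complexity of $E(A)$ is its Loewy length minus one (see \cite{ES} for this dictionary). The published evidence is positive. Let $A$ be an indecomposable twisted Calabi-Yau quiver algebra of finite GK dimension, with arrows of degree one. If $\gldim A=2$, then $\GKdim A=2$. If $\gldim A=3\leqslant\GKdim A$ and the incidence matrix is normal, then $\GKdim A=3$. Both results are in \cite{RR2}; see also \cite{GR}.

We show that in dimension four the equality fails, even under the strongest usual finiteness conditions.

\begin{theorem}\label{theorem 1}
Over any field $k$ there is a locally finite graded algebra $A$ with $A_0=k^6$ such that:
\begin{itemize}
\item[(1)] $A$ is generalized AS regular, hence twisted Calabi-Yau, of dimension $4$;
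\item[(2)] $A$ is prime and noetherian, and $C\otimes_kA$ is left (resp. right) noetherian for every left (resp. right) noetherian $k$-algebra $C$;
\item[(3)] $\GKdim A=6$;
\item[(4)] $A$ is Koszul.
\end{itemize}
There is also an algebra satisfying (1)--(3) whose degree zero part is the Kronecker algebra, so that its quiver has only two vertices.
\end{theorem}

Recall that $A$ is \emph{Cohen-Macaulay} if $j(N)+\GKdim N=\GKdim A$ for all finitely generated $N\neq0$, where $j(N)$ is the least $i$ with $\Ext^i_A(N,A)\neq0$.

\begin{theorem}\label{theorem 2}
Let $k$ be any field and $A$ be the Koszul algebra in Theorem \ref{theorem 1}.
\begin{itemize}
\item[(1)] $A$ is not Cohen-Macaulay. It is not a PI algebra, even when $k$ is finite.
\item[(2)] $E(A)$ is a self-injective Koszul algebra of Loewy length $5$ and complexity $6$, whose Yoneda algebra is noetherian.
\item[(3)] If $d\leqslant g\leqslant 3d/2$ are integers and $g-d$ is even, there is a noetherian Koszul generalized AS regular algebra of global dimension $d$ and GK dimension $g$.
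\end{itemize}
\end{theorem}

Artin, Tate and Van den Bergh studied regular algebras of dimension three by reduction to finite fields, where these algebras become PI \cite{ATV1}. Part (1) shows that this method is not available for noetherian generalized AS regular algebras in general.

The construction also has consequences for connected algebras. A commutative local ring whose residue field has bounded Betti numbers is a hypersurface, by Gulliksen \cite{Gu}. So is a complete Gorenstein local ring of finite Cohen-Macaulay type, by Herzog \cite{He}. Noncommutative versions of the first kind of statement are studied in \cite{KKZ}. Both theorems fail for one and the same noetherian Koszul AS Gorenstein domain.

\begin{theorem}\label{theorem 3}
Suppose that $k$ is infinite or that $\operatorname{char}k\neq2,7$. There is a connected graded noetherian domain $B$ such that:
\begin{itemize}
\item[(1)] $B$ is Koszul with Hilbert series $(1+q^3)/(1-q)^6$;
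\item[(2)] $B$ is AS Gorenstein of injective dimension $4$;
\item[(3)] up to shift, $B$ has exactly three nonfree indecomposable graded maximal Cohen-Macaulay modules;
\item[(4)] for $n\geqslant4$, the dimension of $\Tor_n^B(k,k)$ is $22$ if $3\mid n$ and $21$ otherwise;
\item[(5)] $B$ is not the quotient of a connected graded algebra of finite global dimension by a homogeneous regular normal element.
\end{itemize}
\end{theorem}

The starting point is that the degenerate Sklyanin algebras form a finite subset of the parameter plane, so a complete rational curve can avoid them. Such a curve carries a sheaf $\cA$ of regular algebras. The bundle $\cA_n$ has rank of order $n^2$, but its degree has order $n^5$, whereas a symmetric algebra would give at most $n^3$. We then use the tilting bundle $\cO\oplus\cO(1)$ on $\PP^1$ to turn $\cA$ into a locally finite algebra.

The last step is the rolled-up helix construction of \cite{BP, BS, MM}, and our noetherian arguments follow \cite{AV, AZ, ASZ}. The source of the extra growth is also known: Artin and Van den Bergh found that a twisted homogeneous coordinate ring of a surface can have GK dimension $5$ \cite{AV}, and here the surface is the total space of the point schemes of the fibres. What is new is that this growth occurs in a noetherian regular algebra. The closest earlier examples are the noetherian Koszul domains of Rogalski and Sierra \cite{RS}, which have global dimension and GK dimension $4$ and are not AS Gorenstein. Without a locally finite grading, the group algebra of the discrete Heisenberg group already has global dimension $3$ and GK dimension $4$.

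We do not settle the original question for \emph{connected} AS regular algebras, nor the generalized question in dimension three.

Section 2 collects facts on Sklyanin algebras and on chain conditions. Section 3 studies the sheaf $\cA$. Theorems \ref{theorem 1} and \ref{theorem 2} are proved in Section 4, and Theorem \ref{theorem 3} in Section 5.

\section{Preliminaries}

Modules are left modules unless stated otherwise. We write $N\sh i$ for the shift with $N\sh i_n=N_{n-i}$, and reserve $\cM(m)$ for the twist by $\cO_{\PP^1}(m)$. An $\mathbb N$-graded ring is left noetherian as soon as its graded left ideals are finitely generated. All algebras that we call Koszul have semisimple degree zero part, so the classical notion and that of \cite{LW} agree for them.

\begin{definition}[{\cite{MV, RR1}, \cite[Definition 6.1]{LW}}]
A locally finite $\mathbb N$-graded algebra $A$ is \emph{generalized AS regular of dimension $d$} if $\gldim A=d$, the functors $\gExt^i_A(-,A)$ with $i\neq d$ vanish on graded simple modules, and $\gExt^d_A(-,A)$ induces a bijection between graded simple left and right modules.
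\end{definition}

When $A/J$ is separable, the graded and ungraded global dimensions of $A$ both equal the projective dimension of $A/J$ \cite[Proposition 3.18]{RR1}.

\subsection{Sklyanin algebras}
For central parameters $a,b,c$ put
\[
u=\begin{pmatrix}x\\y\\z\end{pmatrix},\qquad
M=\begin{pmatrix}cx&bz&ay\\ az&cy&bx\\ by&ax&cz\end{pmatrix}.
\]
In the free algebra on $x,y,z$ one has
\begin{equation}\label{symmetry}
u^TM=(Mu)^T=(ayz+bzy+cx^2,\ azx+bxz+cy^2,\ axy+byx+cz^2).
\end{equation}
For $a,b,c$ in a field $K$, the \emph{Sklyanin algebra} $S(a,b,c)$ is the quotient of $K\langle x,y,z\rangle$ by these three elements. Its opposite is $S(b,a,c)$. Call $(a,b,c)$ \emph{degenerate} if two of its entries vanish or $a^3=b^3=c^3$.

If $(a,b,c)$ is nondegenerate, then $M(p)$ has rank at least $2$ at each geometric point $p=(x:y:z)$ of $\PP^2$. Indeed, up to sign the $2\times2$ minors are
\[
a^2yz-bcx^2,\qquad b^2yz-acx^2,\qquad c^2yz-abx^2
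\]
and their cyclic permutations in $x,y,z$. A common zero with $xyz\neq0$ forces $a^3=b^3=c^3$. At a common zero with $xyz=0$ we may assume $x\neq0=yz$, which forces $ab=bc=ac=0$.

Let $X\subseteq\PP^2$ be the scheme $\det M=0$. Locally $M$ is equivalent to $\operatorname{diag}(1,1,\det M)$, so its kernel on $X$ is a line subbundle of $\cO_X^3$. This defines a morphism $\sigma:X\to\PP^2$ with $M(p)\sigma(p)=0$. By \eqref{symmetry} we also have $p^TM(\sigma(p))=0$. Hence $\sigma$ is an automorphism of $X$, with inverse given by the left kernel of $M$. Put
\[
\cL=\cO_X(1),\qquad \cL_n=\cL\otimes\sigma^*\cL\otimes\cdots\otimes(\sigma^{n-1})^*\cL.
\]
The \emph{twisted homogeneous coordinate ring} is $B(X,\cL,\sigma)=\bigoplus_{n\geqslant0}H^0(X,\cL_n)$, with product $\alpha\beta=\alpha\otimes(\sigma^n)^*\beta$ for $\alpha$ of degree $n$. There is a natural homomorphism $\theta:S(a,b,c)\to B(X,\cL,\sigma)$.

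In the language of \cite{ATV1}, we have checked that $S(a,b,c)$ is standard and nondegenerate. So the following result applies.

\begin{theorem}[{\cite[Theorems 1, 6.8 and 8.1]{ATV1}, \cite[Theorem 3.9]{ATV2}}]\label{ATV}
Let $(a,b,c)$ be nondegenerate and $S=S(a,b,c)$.
\begin{itemize}
\item[(1)] $S$ is a domain with Hilbert series $(1-q)^{-3}$, and
\[
0\to S\sh3\xrightarrow{\cdot u^T}S\sh2^3\xrightarrow{\cdot M}S\sh1^3\xrightarrow{\cdot u}S\to K\to0
\]
is exact. So is the complex of right modules in which the three maps are left multiplication by $u$, $M$ and $u^T$.
\item[(2)] If $X=\PP^2$, then $\theta$ is bijective. Otherwise $\theta$ is surjective with kernel $gS=Sg$ for some nonzero $g\in S_3$.
\end{itemize}
\end{theorem}

\subsection{Chain conditions}
The first lemma is the argument of \cite{AV, AZ}, in a form that we use twice.

\begin{lemma}\label{ample}
Let $F$ and $P_w$ $(w\in W)$ be noetherian objects of an abelian category. Assume that:
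\begin{itemize}
\item[(a)] for each epimorphism $G\to G'$ of noetherian objects, the map $\Hom(P_w,G)\to\Hom(P_w,G')$ is onto for all but finitely many $w$;
\item[(b)] each $\Hom(P_w,F)$ is a noetherian $\operatorname{End}(P_w)$-module.
\end{itemize}
Then every family of subgroups $N_w\subseteq\Hom(P_w,F)$ which is closed under composition with all morphisms $P_{w'}\to P_w$ is finitely generated.
\end{lemma}

\begin{proof}
Choose finitely many $n_i\in N_{w_i}$ such that the image $F'$ of $(n_i):\bigoplus P_{w_i}\to F$ is maximal. Every element of every $N_w$ factors through $F'$. By (a), $N_w=\sum_in_i\Hom(P_w,P_{w_i})$ for all but finitely many $w$. The remaining $N_w$ are finitely generated by (b).
\end{proof}

\begin{lemma}\label{lifting}
An $\mathbb N$-graded ring $\Lambda$ is right noetherian in each of the following cases.
\begin{itemize}
\item[(1)] There is a homogeneous $g$ of positive degree such that $g\Lambda=\Lambda g$ and $\Lambda/g\Lambda$ is right noetherian.
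\item[(2)] Each $\Lambda_n$ is a noetherian right $\Lambda_0$-module, and there is a central $f\in\Lambda_0$ such that $\Lambda/f\Lambda$ and $\Lambda[f^{-1}]$ are right noetherian.
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is the argument of \cite[Lemma 8.2]{ATV1}. Suppose that $I$ is maximal among the graded right ideals which are not finitely generated. Then $I'=\{r\mid rg\in I\}$ is a graded right ideal containing $I$. The module $I/I'g$ embeds in $\Lambda/g\Lambda$, so it is finitely generated. If $I'\neq I$, then $I'g$ is finitely generated, and so is $I$. If $I'=I$, then $I$ is finitely generated by induction on the degree. Both cases are impossible.

(2) For a graded right ideal $I$, let $I^{(r)}$ be the image of $\{\xi\mid f^r\xi\in I\}$ in $\Lambda/f\Lambda$. These right ideals form an ascending chain, which stabilizes. Hence there is a finitely generated graded $I'\subseteq I$ with $I'^{(r)}=I^{(r)}$ for all $r$ and $I'[f^{-1}]=I[f^{-1}]$. The first condition gives $I\cap f^r\Lambda\subseteq I'+(I\cap f^{r+1}\Lambda)$, so $I\subseteq I'+f^r\Lambda$ for all $r$. The second says that $I/I'$ is $f$-power torsion.

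Fix $n$, and choose $r$ such that $f^r$ kills the $f$-power torsion of $\Lambda_n/I'_n$. An element of $I_n/I'_n$ has the form $f^r\xi$ with $\xi\in\Lambda_n/I'_n$. Then $\xi$ is torsion, so $f^r\xi=0$. Thus $I=I'$.
\end{proof}

\section{Complete families of Sklyanin algebras}

\subsection{The sheaf of algebras and its growth}
Let $\PP^1=\operatorname{Proj}k[s,t]$ and $\cO=\cO_{\PP^1}$.

\begin{definition}
A triple $(a,b,c)$ of forms of degree $e\geqslant1$ in $k[s,t]$ is \emph{admissible} if its value at every geometric point of $\PP^1$ is nondegenerate.
\end{definition}

The three forms are then nonzero, since no two of them have a common zero.

\begin{lemma}\label{existence}
Over every field there is an admissible triple with $e\equiv1\pmod3$. If $k$ is infinite or $\operatorname{char}k\neq2,7$, there is one with $e=1$.
\end{lemma}

\begin{proof}
Over an infinite field, take a line in $\PP^2$ which misses the finitely many degenerate points.

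Next consider $(s,t,s+t)$. At a degenerate value we may take $t=1$, and then $s^3=(s+1)^3=1$. If $s=1$, then $8=1$. Otherwise $s+1=-s^2$, and so $-1=1$. Hence this triple is admissible when $\operatorname{char}k\neq2,7$.

In characteristic $p\in\{2,7\}$, take $e=p^2$ and
\[
(a,b,c)=\big(s^e,\ t^e,\ (s^3-t^3)(s-t)^{e-3}\big).
\]
No two entries have a common zero. If $a^3=b^3$ at a point, then $s^3=t^3$ there, and so $c=0\neq a$.
\end{proof}

Fix an admissible triple. The relations \eqref{symmetry} give a map $\cO(-e)^3\to\cO^3\otimes\cO^3$. Let $\cA=\bigoplus_{n\geqslant0}\cA_n$ be the quotient of the tensor algebra of $\cO^3=\cO x\oplus\cO y\oplus\cO z$ by the ideal which its image generates. Every fibre of $\cA$ is a nondegenerate Sklyanin algebra. Put
\[
R=\bigoplus_{(n,m)\in\ZZ^2}R_{(n,m)},\qquad R_{(n,m)}=H^0(\PP^1,\cA_n(m)).
\]
The entries of $u$ lie in $R_{(1,0)}$ and those of $M$ in $R_{(1,e)}$.

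\begin{proposition}\label{bundles}
\begin{itemize}
\item[(1)] $\cA_n$ is locally free of rank $\binom{n+2}2$, and $R$ is a domain.
\item[(2)] The complex
\begin{equation}\label{Koszul}
0\to\cA\sh3(-e)\xrightarrow{\cdot u^T}\cA\sh2(-e)^3\xrightarrow{\cdot M}\cA\sh1^3\xrightarrow{\cdot u}\cA\to\cO\to0
\end{equation}
and its right-handed version are exact.
\item[(3)] For $n\geqslant0$ and $m\geqslant-1$ we have $H^1(\cA_n(m))=0$ and
\begin{equation}\label{dimension}
\dim R_{(n,m)}=(m+1)\binom{n+2}2+e\left(3\binom{n+3}5-\binom{n+2}5\right).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{ATV}, the fibres of the coherent sheaf $\cA_n$ have constant dimension, so it is locally free. Therefore $R$ embeds in a Laurent polynomial ring over the generic fibre of $\cA$, which is a domain.

(2) In each degree this is a bounded complex of vector bundles which is exact on all fibres.

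(3) The sheaf $\cA_n(m)$ is a quotient of $\cO(m)^{3^n}$, and $H^1$ is right exact on a curve. This gives the vanishing. Let $\Delta(q)=\sum_n(\deg\cA_n)q^n$. Taking degrees in \eqref{Koszul} gives
\[
(1-q)^3\Delta(q)-e(3q^2-q^3)(1-q)^{-3}=0.
\]
Hence
\begin{equation}\label{degrees}
\Delta(q)=\frac{e(3q^2-q^3)}{(1-q)^6},
\end{equation}
and \eqref{dimension} follows from the Riemann-Roch theorem.
\end{proof}

\subsection{The noetherian property}

\begin{proposition}\label{local}
Let $U_0\subset\PP^1$ be one of the two standard affine charts. If $C$ is a right (resp. left) noetherian $k$-algebra, then so is $C\otimes_k\cA(U_0)$.
\end{proposition}

\begin{proof}
Exchanging $a$ and $b$ replaces $\cA$ by $\cA^{op}$, so it is enough to treat the right-hand case. We have
\[
\det M=(a^3+b^3+c^3)xyz-abc(x^3+y^3+z^3).
\]
Since $abc\neq0$, this cubic vanishes identically over only finitely many points of $U_0$. Let $f\in\cO(U_0)$ be a squarefree polynomial with exactly these zeros. Put $D=\cO(U_0)[f^{-1}]$ and $U=\operatorname{Spec}D$.

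Over a zero $p$ of $f$, the fibre of $\cA$ is $B(\PP^2,\cO(1),\sigma)$ by Theorem \ref{ATV}. This is the polynomial ring with its product twisted by a linear automorphism. After tensoring with $C$ it has the same graded right ideals as $C\otimes_kk(p)[x,y,z]$, so it is right noetherian. By Lemma \ref{lifting}(2), it remains to prove that $C\otimes_k\cA(U)$ is right noetherian.

The equation $\det M=0$ defines a flat family of plane cubics $X\subset\PP^2_U$. The construction of Section 2.1 gives a $U$-automorphism $\sigma$ of $X$, line bundles $\cL_n$, and a homomorphism
\[
\theta:\cA(U)\to T:=B(X,\cL,\sigma).
\]

Let $\cN$ be a line bundle on $X$ with positive degree on every component of every geometric fibre $X_p$. The sheaf $\cO_{X_p}$ is filtered by sheaves $\cO_Z(-r)$, where $Z$ is an integral component and $r\geqslant0$. Hence $H^0(X_p,\cN^{-1})=0$. As the dualizing sheaf of a plane cubic is trivial, $H^1(X_p,\cN)=0$ as well. It follows that $H^0(X,\cN^{-1})=H^1(X,\cN)=0$, and that $H^0(X,\cN)$ is a projective $D$-module whose formation commutes with passage to fibres. This applies to $\cN=\cL_n\otimes\cL^{-m}$ whenever $n>3m\geqslant0$.

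Apply Lemma \ref{ample} in the category of quasi-coherent right $C\otimes_k\cO_X$-modules, with $P_n=C\otimes_k\cL_n^{-1}$ for $n\geqslant0$ and $F=P_0$. These objects are noetherian by the Hilbert basis theorem. Condition (b) holds because $T_n$ is a finite $D$-module. Any noetherian object $\cM$ is a quotient of a finite sum of sheaves $C\otimes_k\cL^{-m}$ with $m\geqslant0$. The functor $H^1(X,-)$ is right exact, since $X$ is a projective curve over an affine base. So $H^1(X,\cM\otimes\cL_n)=0$ for $n\gg0$, which gives (a). There are no nonzero maps $P_n\to P_{n'}$ for $n<n'$, so the families in Lemma \ref{ample} are exactly the graded right ideals of $C\otimes_kT$. Thus $C\otimes_kT$ is right noetherian.

By Theorem \ref{ATV}, $\theta$ is surjective on all fibres, hence surjective. Since each $T_n$ is projective, the kernel $I$ of $\theta$ also commutes with passage to fibres. In particular $I_3$ is projective of rank one over the principal ideal domain $D$, say $I_3=Dg$. Both $g\cA(U)$ and $\cA(U)g$ map onto every fibre of $I$, so both equal $I$. Now apply Lemma \ref{lifting}(1) to $1\otimes g$.
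\end{proof}

\section{Generalized AS regular algebras of excess growth}

\subsection{Construction}
Choose a nondecreasing function $\varphi:\ZZ\to\ZZ$ such that
\begin{equation}\label{period}
\varphi(i+3)=\varphi(i)+e+2,
\end{equation}
and set
\[
\Sigma=\{(i,\varphi(i)+\delta)\mid i\in\ZZ,\ \delta\in\{0,1\}\},\qquad\kappa=(3,e+2).
\]
Then $\Sigma+\kappa=\Sigma$. A \emph{$\Sigma$-module} is a family of vector spaces $(N_v)_{v\in\Sigma}$ with associative and unital maps $R_{w-v}\otimes_kN_v\to N_w$. These form an abelian category $\Mod\Sigma$, with projective generators $P_v=(R_{w-v})_{w\in\Sigma}$. We have $R_{(0,0)}=k$, and $R_{w-v}\neq0$ only if $w\geqslant v$ lexicographically. So $P_v$ has a one-dimensional simple quotient $S_v$ supported at $v$.

Now choose $\tau\in\ZZ^2$ with positive first coordinate such that $\Sigma+\tau=\Sigma$. Choose also an integer $h>0$ and a function $\lambda:\Sigma\to\ZZ$ with
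\begin{equation}\label{level}
\lambda(v+\tau)=\lambda(v)+h,\qquad \lambda(w)\geqslant\lambda(v)\ \text{ whenever }R_{w-v}\neq0.
\end{equation}
Define
\[
A=A(\Sigma,\tau,\lambda)=\bigoplus_{(w,v)\in(\Sigma\times\Sigma)/\ZZ(\tau,\tau)}R_{w-v},
\]
where the summand indexed by $(w,v)$ has degree $\lambda(w)-\lambda(v)$. Multiplication is that of matrices. The summands $(w',w)$ and $(w,v)$ multiply into $(w',v)$ by the product of $R$, and the product is zero if the middle indices are different modulo $\tau$.

This is a locally finite $\mathbb N$-graded algebra, and $A/J$ is a product of copies of $k$ indexed by $\Sigma/\ZZ\tau$. A $\Sigma$-module $N$ becomes a graded $A$-module when $N_v$ is placed in degree $\lambda(v)$. The category of graded $A$-modules is the product of this copy of $\Mod\Sigma$ and its shifts by $1,\dots,h-1$. Finally, $A^{op}$ is an algebra of the same kind, attached to $(b,a,c)$, the set $-\Sigma$ and the function $v\mapsto-\lambda(-v)$.

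\begin{example}\label{six}
Let $\varphi(0)=\varphi(1)=\varphi(2)=0$, $\tau=\kappa$ and $h=4$. Put $\lambda(i,j)=i+j$ for $0\leqslant i\leqslant2$, and extend $\lambda$ by the first rule in \eqref{level}. We claim that $\lambda(w)>\lambda(v)$ whenever $w\neq v$ and $R_{w-v}\neq0$.

We may assume $v=(i,j)$ with $0\leqslant i\leqslant2$. Write $w=(i',j')$. If $i'\geqslant3$, then $\lambda(w)\geqslant4>\lambda(v)$. If $i'=i$, then $j'>j$. If $i<i'\leqslant2$ and $\lambda(w)\leqslant\lambda(v)$, then $w-v=(1,-1)$, whereas $R_{(1,-1)}=H^0(\cO(-1))^3=0$. This proves the claim. Hence \eqref{level} holds and $A_0=k^6$.
\end{example}

\begin{example}\label{two}
Suppose that $e\equiv1\pmod3$. Let $\varphi(i)=(e+2)i/3$, $\tau=\kappa/3$, $h=1$ and $\lambda(i,j)=i$. Then $A_0$ is the Kronecker algebra, with arrows $s$ and $t$.
\end{example}

\subsection{Resolutions of the simple modules}
Let $\Gr\cA$ be the category of quasi-coherent graded left $\cA$-modules. For $v=(i,j)$ put $\cP_v=\cA\sh i(-j)$. The functor $\cM\mapsto\cM_i$ is exact and has the exact left adjoint $\cA\sh i\otimes_\cO-$. So it preserves injectives, and
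\begin{equation}\label{ext}
\Ext^r_{\Gr\cA}(\cP_{(i,j)},\cM)=H^r(\PP^1,\cM_i(j)).
\end{equation}
Define $\Phi:\Gr\cA\to\Mod\Sigma$ by $\Phi(\cM)_v=\Hom(\cP_v,\cM)$. Then $\Phi(\cP_v)=P_v$ for $v\in\Sigma$.

\begin{proposition}\label{simples}
Each $S_v$ has a finite resolution by finitely generated projective $\Sigma$-modules, and
\[
\Ext^r_\Sigma(S_v,P_w)\cong
\begin{cases}k,&r=4\text{ and }w=v+\kappa,\\0,&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $v=(i,j)$ and $w=(i',j')$ lie in $\Sigma$. If $i'\geqslant i$, then $j'-j\geqslant-1$ because $\varphi$ is nondecreasing. By \eqref{ext} and Proposition \ref{bundles}(3), it follows that $\Ext^r(\cP_w,\cP_v)=0$ for all $r>0$ and all $v,w\in\Sigma$.

Let $\mathcal T\subseteq D^b(\Gr\cA)$ be the triangulated subcategory generated by the $\cP_v$ with $v\in\Sigma$. The derived functor $\mathbf R\Phi$ sends $\cP_v$ to $P_v$, and it is bijective on morphisms between translates of these generators. Hence it is fully faithful on $\mathcal T$, and it maps $\mathcal T$ to perfect complexes.

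For each $i$, the category $\mathcal T$ contains two consecutive twists of $\cA\sh i$. By the Euler sequence
\begin{equation}\label{Euler}
0\to\cO(-1)\xrightarrow{\cdot(t,-s)}\cO^2\xrightarrow{\cdot(s,t)^T}\cO(1)\to0,
\end{equation}
it contains all $\cA\sh i(m)$. By \eqref{Koszul}, it then contains all $\cO\sh i(m)$. Write $v=(i,\varphi(i)+\delta)$ and put
\[
\mathcal S_v=\cO\sh i(\delta-\varphi(i)-2)[1-\delta]\in\mathcal T.
\]
The cohomology of $\cO$, $\cO(-1)$ and $\cO(-2)$ shows that $\mathbf R\Phi(\mathcal S_v)\cong S_v$. Thus $S_v$ is perfect, and $\Ext^r_\Sigma(S_v,P_w)=\Hom(\mathcal S_v,\cP_w[r])$.

Resolve $\cO\sh i(m)$ by \eqref{Koszul} and use \eqref{ext}. This identifies $\Ext^\bullet(\cO\sh i(m),\cP_w)$ with the hypercohomology of
\[
\Big(\cA_{n-3}\xrightarrow{u\cdot}\cA_{n-2}^3\xrightarrow{M\cdot}\cA_{n-1}(e)^3\xrightarrow{u^T\cdot}\cA_n(e)\Big)\otimes\cO(-m-j'),
\]
where $n=i+3-i'$ and the complex lies in degrees $0,\dots,3$. By the right-handed version of \eqref{Koszul}, it is exact unless $n=0$. For $n=0$ it is $\cO(e-m-j')[-3]$.

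So let $i'=i+3$. By \eqref{period}, $j'=\varphi(i)+e+2+\delta'$ with $\delta'\in\{0,1\}$. Taking $m=\delta-\varphi(i)-2$, we obtain
\[
\Ext^r_\Sigma(S_v,P_w)\cong H^{r-4+\delta}(\PP^1,\cO(-\delta-\delta')).
\]
This is $k$ if $\delta=\delta'$ and $r=4$, and is zero otherwise.
\end{proof}

\subsection{Regularity and growth}

\begin{theorem}\label{main}
The algebra $A=A(\Sigma,\tau,\lambda)$ satisfies (1)--(3) of Theorem \ref{theorem 1}.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{simples}, every graded simple $A$-module $N$ is perfect, and $\gExt^r_A(N,A)$ is one-dimensional for $r=4$ and zero otherwise. Hence $N$ has projective dimension $4$, and $\gldim A=4$. The same holds for $A^{op}$. Since $\mathbf R\gHom_A(-,A)$ is a duality on perfect complexes, $\gExt^4_A(-,A)$ is a bijection on graded simple modules. So $A$ is generalized AS regular. As $A/J$ is separable, $A$ is twisted Calabi-Yau by \cite[Theorem 5.15]{RR1}.

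(2) The ring $R$ is a domain, and $R_{w+n\tau-v}\neq0$ for all $v,w\in\Sigma$ and $n\gg0$. Therefore the product of two nonzero graded ideals of $A$ is nonzero, and $A$ is prime.

Let $C$ be left noetherian and fix $v=(i,j)\in\Sigma$. Apply Lemma \ref{ample} in the category $\Gr(C\otimes_k\cA)$, to $F=C\otimes_k\cP_v$ and the objects $C\otimes_k\cP_w$ with $w=(i',j')\in\Sigma$ and $i'\geqslant i$. They are noetherian by Proposition \ref{local}. Condition (b) holds because $R_{w-v}$ is finite-dimensional.

A noetherian object $\cM$ is a quotient of a finite sum of objects $C\otimes_k\cA\sh n(m)$. By Proposition \ref{bundles}(3), $H^1(\cA_{i'-n}(m+j'))=0$ as soon as $j'\geqslant-m-1$. By \eqref{period}, this excludes only finitely many $w$. Hence $H^1(\cM_{i'}(j'))=0$ for all but finitely many $w$, which gives (a).

The lemma now says that every graded $C\otimes_kA$-submodule of $C\otimes_kP_v$ is finitely generated. Since $A$ is a finite sum of shifts of modules $P_v$, the ring $C\otimes_kA$ is left noetherian. The right-hand statement follows by passing to $A^{op}$.

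(3) Being noetherian and locally finite, $A$ is a finitely generated algebra. For fixed $v,w\in\Sigma$ and $n\gg0$, formula \eqref{dimension} shows that $\dim R_{w+n\tau-v}$ is a polynomial in $n$ of degree exactly $5$, because $e\geqslant1$. Thus $\dim A_{\leqslant n}$ has order $n^6$, and $\GKdim A=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem 1}]
By Lemma \ref{existence}, Examples \ref{six} and \ref{two} exist over every field. In view of Theorem \ref{main}, it remains to show that the algebra $A$ of Example \ref{six} is Koszul.

Let $F_\bullet$ be the minimal projective resolution of a simple module concentrated in degree $0$. Since $A_0$ is semisimple, $F_r$ is generated in degrees $\geqslant r$. We have $\lambda(v+\kappa)=\lambda(v)+4$. So, by Proposition \ref{simples}, $\gHom_A(F_\bullet,A)$ is a minimal resolution of a simple right module concentrated in degree $-4$. Its term $\gHom_A(F_r,A)$ is therefore generated in degrees $\geqslant-4+(4-r)=-r$. Hence $F_r$ is generated in degree exactly $r$.
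\end{proof}

\begin{remark}
The quiver of this Koszul algebra can be read from \eqref{dimension}. Writing $ij$ for the vertex $(i,j)$, the numbers of arrows are
\begin{gather*}
00\xrightarrow{2}01,\quad 00\xrightarrow{3}10,\quad 01\xrightarrow{3}11,\quad 01\xrightarrow{3e}20,\quad 10\xrightarrow{2}11,\\
10\xrightarrow{3}20,\quad 11\xrightarrow{3}21,\quad 20\xrightarrow{2}21,\quad 21\xrightarrow{3e+6}00.
\end{gather*}
Substituting $(s^n,t^n)$ for $(s,t)$ preserves admissibility. So over every field infinitely many quivers on six vertices occur in Theorem \ref{theorem 1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem 2}]
(1) A graded simple module $N$ has $j(N)+\GKdim N=4\neq6$. The GK dimension of a finitely generated prime PI algebra equals its classical Krull dimension \cite[13.10.6]{MR}. For a prime noetherian PI ring the latter is at most the global dimension \cite{RSS}. Since $6>4$, the algebra $A$ is not PI.

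(2) The algebra $E(A)$ is self-injective by \cite[Theorem 1.5]{LW}. It is Koszul with top degree $4$, so its Loewy length is $5$. Its Yoneda algebra is $A$ \cite[Theorem 1.3]{LW}, which is noetherian, and $\dim A_n$ has order $n^5$. So its complexity is $6$.

(3) Put $m=(g-d)/2$ and $n=d-4m\geqslant0$. The algebra $A^{\otimes m}\otimes_kk[z_1,\dots,z_n]$ is noetherian by Theorem \ref{theorem 1}(2). Its simple modules are resolved by tensor products of the resolutions over the factors. So it is Koszul and generalized AS regular of dimension $4m+n=d$. Its Hilbert series is the product of those of the factors, so its GK dimension is $6m+n=g$.
\end{proof}

\section{A connected Koszul Gorenstein domain of period three}

A connected noetherian algebra $B$ is \emph{AS Gorenstein} of injective dimension $d$ if, on both sides, it has graded injective dimension $d$ and $\gExt^r_B(k,B)$ is one-dimensional for $r=d$ and zero otherwise. A finitely generated graded module $N$ is then \emph{maximal Cohen-Macaulay} if $\gExt_B^r(N,B)=0$ for all $r>0$.

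In this section $e=1$, which Lemma \ref{existence} allows under the hypothesis of Theorem \ref{theorem 3}. Put
\[
\cB=\bigoplus_{n\geqslant0}\cA_n(n),\qquad B=H^0(\cB)=\bigoplus_{n\geqslant0}R_{(n,n)},\qquad N_j=H^0(\cB(j)).
\]
Then $B$ is a connected graded domain, each $N_j$ is a graded $B$-bimodule, and $H^1(\cB(j))=0$ for $j\geqslant-1$. By \eqref{dimension} and \eqref{degrees}, the Hilbert series of $B$ is
\begin{equation}\label{HB}
H_B(q)=\frac{1+2q}{(1-q)^4}+\frac{3q^2-q^3}{(1-q)^6}=\frac{1+q^3}{(1-q)^6}.
\end{equation}
Twisting the degree $n$ part of \eqref{Koszul} by $\cO(n)$ gives the exact sequence
\begin{equation}\label{KoszulB}
0\to\cB\sh3(2)\xrightarrow{\cdot u^T}\cB\sh2(1)^3\xrightarrow{\cdot M}\cB\sh1(1)^3\xrightarrow{\cdot u}\cB\to\cO\to0,
\end{equation}
and likewise for right modules.

We shall use the following fact. Let $\mathcal G^\bullet$ be a complex of quasi-coherent sheaves on $\PP^1$ with $H^1(\mathcal G^r)=0$ for all $r$, and let $\mathcal H^r$ be its cohomology sheaves. The two-column \v Cech double complex gives exact sequences
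\begin{equation}\label{Cech}
0\to H^1(\mathcal H^{r-1})\to H^r\big(H^0(\mathcal G^\bullet)\big)\to H^0(\mathcal H^r)\to0.
\end{equation}

\subsection{A periodic complex}
The three matrices $(s,t)^Tu^T$, $M$ and $u(t,-s)$ have entries in $B_1$, and their products in cyclic order are zero. They define a complex of period three
\[
F_\bullet:\quad\cdots\to B\sh3^2\xrightarrow{\cdot(s,t)^Tu^T}B\sh2^3\xrightarrow{\cdot M}B\sh1^3\xrightarrow{\cdot u(t,-s)}B^2\to B\sh{-1}^3\to\cdots
\]
with $F_0=B^2$. We write $\Omega$ for the syzygy operator.

\begin{lemma}\label{periodic}
\begin{itemize}
\item[(1)] $F_\bullet$ and $\gHom_B(F_\bullet,B)$ are exact.
\item[(2)] $F_{\geqslant0}$ is a linear resolution of $N_1$, and $\Omega N_1\cong N_{-1}$. Multiplication in $R$ identifies $\gHom_B(N_1,B)$ with $N_{-1}$.
\item[(3)] $H^r(\gHom_B(F_\bullet,N_1))$ is one-dimensional if $3\mid r$, and is zero otherwise.
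\end{itemize}
\end{lemma}

\begin{proof}
Let $\cF_\bullet$ be the complex of free $\cB$-modules given by the same matrices. It is obtained by splicing shifts of
\begin{gather*}
0\to\cB\sh3(1)\to\cB\sh2^3\to\cB\sh1^3\to\cB(-1),\\
0\to\cB(-1)\to\cB^2\to\cB(1)\to0.
\end{gather*}
These are exact by \eqref{KoszulB} and \eqref{Euler}, and the last map of the first sequence has cokernel $\cO(-1)$. So the homology of $\cF_\bullet$ is one copy of $\cO(-1)$ in each position divisible by $3$, and is zero elsewhere. By the right-handed version of \eqref{KoszulB}, the same holds for the dual complex $\cF^\vee$.

The complexes $F_\bullet$, $\gHom_B(F_\bullet,B)$ and $\gHom_B(F_\bullet,N_1)$ are the global sections of $\cF_\bullet$, $\cF^\vee$ and $\cF^\vee(1)$. Hence (1) and (3) follow from \eqref{Cech}.

The Euler sequence gives an exact sequence $0\to N_{-1}\to B^2\to N_1\to0$. The differential $F_0\to F_{-1}$ is this surjection followed by the injection $\cdot u^T$. This proves the first two assertions of (2). Finally, $\gHom_B(N_1,B)$ consists of the columns in $B^2$ killed by $u(t,-s)$. These are the columns $(s,t)^T\xi$ with $\xi\in N_{-1}$, and such a column acts on $N_1$ as right multiplication by $\xi$.
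\end{proof}

\begin{lemma}\label{corner}
$B$ is noetherian. Every finitely generated graded $B$-module has a resolution of length at most $4$ by finite direct sums of shifts of $B$ and $N_{-1}$.
\end{lemma}

\begin{proof}
Take $\Sigma$ as in Example \ref{two}, so that $\varphi(i)=i$. Restriction to the points $(n,n)$ is an exact functor from $\Mod\Sigma$ to graded $B$-modules. It sends $P_{(i,i)}$ to $B\sh i$ and $P_{(i,i+1)}$ to $N_{-1}\sh i$.

A graded left ideal of $B$ is the restriction of the submodule of $P_{(0,0)}$ which it generates. So $B$ is left noetherian by Theorem \ref{main}, and right noetherian by symmetry. A presentation matrix of a graded $B$-module defines a map between finite sums of modules $P_{(i,i)}$. By Theorem \ref{main}, its cokernel has a resolution of length at most $4$ by finite sums of modules $P_v$. Now restrict this resolution.
\end{proof}

\subsection{Proof of Theorem \ref{theorem 3}}
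We know that $B$ is a noetherian domain. Since $B^{op}$ is attached to $(b,a,c)$, it is enough to consider left modules.

(1) By \eqref{Cech}, the sequences \eqref{KoszulB} and \eqref{Euler} give exact sequences
\begin{gather}
0\to N_2\sh3\to N_1\sh2^3\to N_1\sh1^3\to B\to k\to0,\label{resk}\\
0\to B\to N_1^2\to N_2\to0.\label{resN}
\end{gather}
The module $N_1$ has a linear resolution, and $B\to N_1^2$ remains injective after applying $k\otimes_B-$. So $N_2$ has a linear resolution too. Now \eqref{resk} shows that $\Tor^B_r(k,k)$ is concentrated in degree $r$. Thus $B$ is Koszul. Its Hilbert series is \eqref{HB}.

(2) By Lemma \ref{periodic}, $\gExt^r_B(N_{\pm1},B)=0$ for $r>0$. By Lemma \ref{corner}, the graded injective dimension of $B$ is therefore at most $4$. Moreover, we may compute $\gExt^\bullet_B(k,B)$ by splicing \eqref{resk} with \eqref{resN} and applying $\gHom_B(-,B)$. By Lemma \ref{periodic}(2), the result is the complex of global sections of
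\[
\cB\to\cB\sh{-1}(-1)^3\to\cB\sh{-2}(-1)^3\to\cB\sh{-3}(-1)^2\to\cB\sh{-3},
\]
placed in degrees $0,\dots,4$. This is a shift of the right-handed resolution \eqref{KoszulB}, twisted by $\cO(-2)$ and spliced with an Euler sequence. Its only cohomology sheaf is $\cO(-2)$, in position $3$. By \eqref{Cech}, $\gExt^r_B(k,B)$ is $H^1(\cO(-2))=k$ for $r=4$, and is zero otherwise.

(3) By \cite{Bu}, the stable category of graded maximal Cohen-Macaulay modules is equivalent to the graded singularity category of $B$, and its morphisms are computed by complete resolutions. We have $\Omega^3N_1\cong N_1\sh3$. So Lemma \ref{periodic}(3) says that a stable morphism between two objects of the form $\Omega^rN_1\sh n$, with $r,n\in\ZZ$, is zero or invertible. Finite direct sums of these objects therefore form a triangulated subcategory. By Lemma \ref{corner}, it is the whole stable category.

The modules $N_1$, $\Omega N_1$ and $\Omega^2N_1$ have no nonzero free summand. Indeed, by Lemma \ref{periodic}(1) a map from one of them to $B$ extends to the next term of the minimal complex $F_\bullet$, so its image lies in $B_{\geqslant1}$. Their stable endomorphism rings are $k$, so they are indecomposable. Their Betti numbers begin with $(2,3,3)$, $(3,3,2)$ and $(3,2,3)$, so no two are isomorphic up to shift. The assertion follows from the Krull-Schmidt theorem.

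(4) Since $B$ is Koszul,
\[
\sum_n\dim\Tor^B_n(k,k)\,q^n=\frac1{H_B(-q)}=\frac{(1+q)^6}{1-q^3}.
\]
For $n\geqslant4$ the coefficient of $q^n$ is $1+20+1$ if $3\mid n$, and $6+15$ otherwise.

(5) Suppose that $B=\Lambda/(f)$, where $\Lambda$ is connected graded of finite global dimension and $f$ is homogeneous, regular and normal. Then $\Tor^\Lambda_j(k,B)$ is one-dimensional for $j=0,1$ and zero otherwise. The spectral sequence
\[
\Tor^B_i(\Tor^\Lambda_j(k,B),k)\Rightarrow\Tor^\Lambda_{i+j}(k,k)
\]
gives $\dim\Tor^B_{n+2}(k,k)=\dim\Tor^B_n(k,k)$ for $n\gg0$. This contradicts (4). \qed

\end{document}
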